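# A short proof of the universal eigenvalue inequality for polyharmonic operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the inequality of Jost, Li-Jost, Wang and Xia for the Dirichlet eigenvalues of $(-\Delta)^l$ from three sum rules and one application of the Cauchy–Schwarz inequality. The proof uses no trial functions, free parameter, induction or case distinction. It works on every bounded open set and for every real $l\ge 1$. As a by-product we lower the constant in the associated Yang-type inequality for every $l>1$.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$ be a nonempty bounded open set. Let $0<\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues of

$$
(-\Delta)^l u=\lambda u\ \text{ in }\Omega,\qquad u=\partial_\nu u=\dots=\partial_\nu^{\,l-1}u=0\ \text{ on }\partial\Omega ,
$$

in the usual weak sense recalled in Section 2. The main theorem of Jost, Li-Jost, Wang and Xia [JLWX, Theorem 3.1] is the following.

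**Theorem 1.** *For every $k\ge1$,*

$$
\sum_{i=1}^k(\lambda_{k+1}-\lambda_i)^2\le
\left(\frac{4l(n+2l-2)}{n^2}\right)^{1/2}
\left(\sum_{i=1}^k(\lambda_{k+1}-\lambda_i)^2\lambda_i^{(l-1)/l}\right)^{1/2}
\left(\sum_{i=1}^k(\lambda_{k+1}-\lambda_i)\lambda_i^{1/l}\right)^{1/2}.
$$

In [JLWX], $l$ is a positive integer and $\Omega$ is connected with smooth boundary. Here $l\ge1$ may be any real number, and $\Omega$ need not be connected or smooth.

### Previous results and proofs

For $l=1$, Theorem 1 is Yang's inequality [Y], which sharpens that of Payne, Pólya and Weinberger [PPW]. For integer $l$ it was also obtained by Cheng, Ichikawa and Mametsuka [CIM]. Both [CIM] and [JLWX] deduce the Yang-type inequality

$$
\sum_{i=1}^k(\lambda_{k+1}-\lambda_i)^2\le\frac{4l(n+2l-2)}{n^2}\sum_{i=1}^k(\lambda_{k+1}-\lambda_i)\lambda_i. \tag{1}
$$

Chen and Zeng [CZ] obtained Yang-type inequalities for rational $l\ge1$.

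The simplest earlier proof of Theorem 1 that I know is by Ilias and Makhoul [IM], building on Hook [H] and Ashbaugh and Hermi [AH]. They prove an abstract commutator inequality by means of projected trial vectors. They then apply it using two results of Hook, a commutator formula and a moment inequality.

For $l=1$, Harrell and Stubbe [HS] gave a short proof by sum rules; see also [LP]. Their inequality contains the norm of $[(-\Delta)^l,x]u_i$, where $u_i$ is an eigenfunction. This involves $2l-1$ derivatives of $u_i$, whereas the energy controls only $l$. Their argument therefore does not directly give Theorem 1 for $l>1$.

### What is new

The main contribution is the proof in Section 2. Its idea is to replace the gaps $\lambda_j-\lambda_i$ by the truncated gaps

$$
(\lambda_{k+1}-\lambda_i)_+-(\lambda_{k+1}-\lambda_j)_+ .
$$

Equivalently, we commute $x$ with the finite-rank operator $(\lambda_{k+1}-A)_+$, where $A$ is the Dirichlet realization of $(-\Delta)^l$. The trial-function argument then reduces to the two displayed lines (5) and (6) below. The Fourier transform takes care of all dependence on $l$. Section 3 compares the proofs step by step.

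Several ingredients are borrowed. Sum rules and the cancellation of an antisymmetric finite sum appear in [HS]. Harrell and Yıldırım Yolcu [HY] compute double commutators by Fourier transform for $\sqrt{-\Delta+m^2}$. The use of Cauchy–Schwarz over pairs of eigenstates is modelled on the usual proof of Bogoliubov's inequality [MW]. The inequality in our Lemma is a matrix form of a special case of [IM, Theorem 2.1], so only its proof is claimed as new.

Section 4 is not needed for Theorem 1. It recovers the general Riemannian inequalities of [JLWX] and improves (1) as follows.

**Theorem 2.** *For every real $l\ge1$ and every $k\ge1$,*

$$
\sum_{i=1}^k(\lambda_{k+1}-\lambda_i)^2\le\frac{4l(n+2l-2)}{n^2}\left(\frac{n}{n+l-1}\right)^{2/(l+1)}\sum_{i=1}^k(\lambda_{k+1}-\lambda_i)\lambda_i .
$$

For the planar clamped plate ($n=l=2$), the constant drops from $8$ to less than $6.11$. I have not seen Theorem 2 in the literature, but I have not been able to compare the case $l=2$ with the recent paper [JPWH].

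## 2. Proof of Theorem 1

### Setting

Functions on $\Omega$ are real and are extended by zero. We write $\hat u$ for the unitary Fourier transform. Let $V$ be the closure of $C_c^\infty(\Omega)$ in $H^l(\mathbb R^n)$, which for integer $l$ is $H^l_0(\Omega)$. The form of $(-\Delta)^l$ is

$$
q(u,v)=\int_{\mathbb R^n}|\xi|^{2l}\,\hat u\,\overline{\hat v}\,d\xi\qquad(u,v\in V).
$$

By Rellich's theorem and the spectral theorem, $L^2(\Omega)$ has an orthonormal basis of eigenfunctions $u_j\in V$, and

$$
q(u_j,v)=\lambda_j\langle u_j,v\rangle,\qquad q(v,v)=\sum_j\lambda_j\langle u_j,v\rangle^2\qquad(v\in V). \tag{2}
$$

Since $\Omega$ is bounded, multiplication by a coordinate function is continuous on $V$.

Fix $k$ and put

$$
w_j=\max(\lambda_{k+1}-\lambda_j,\,0),\qquad c=l(n+2l-2).
$$

Thus $w_j=0$ for $j>k$. **In all sums, $i$ runs over $1,\dots,k$ and $j$ runs over all positive integers.**

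### Step 1. Cauchy–Schwarz

**Lemma.** *Let $a_{ij}=a_{ji}$ and $b_{ij}=-b_{ji}$ be vectors in a Euclidean space, with $\sum_{i,j}\big((1+\lambda_j)|a_{ij}|^2+|b_{ij}|^2\big)<\infty$. Then*

$$
\Big(\sum_{i,j}w_i^2\,a_{ij}\cdot b_{ij}\Big)^2\le
\Big(\sum_{i,j}w_i^2(\lambda_j-\lambda_i)|a_{ij}|^2\Big)\Big(\sum_{i,j}w_i|b_{ij}|^2\Big), \tag{3}
$$

*and both factors on the right are nonnegative.*

*Proof.* If $g_{ij}=-g_{ji}$, then the finite sum $\sum_{i,j}w_iw_jg_{ij}$ vanishes. Hence, whenever $\sum_{i,j}|g_{ij}|<\infty$,

$$
\sum_{i,j}w_i^2\,g_{ij}=\sum_{i,j}w_i(w_i-w_j)\,g_{ij}. \tag{4}
$$

Apply (4) to $g_{ij}=a_{ij}\cdot b_{ij}$, and use Cauchy–Schwarz with the weights $w_i$:

$$
\Big(\sum_{i,j}w_i^2\,a_{ij}\cdot b_{ij}\Big)^2\le\Big(\sum_{i,j}w_i(w_i-w_j)^2|a_{ij}|^2\Big)\Big(\sum_{i,j}w_i|b_{ij}|^2\Big). \tag{5}
$$

Now apply (4) to $g_{ij}=(w_i-w_j)|a_{ij}|^2$:

$$
\sum_{i,j}w_i(w_i-w_j)^2|a_{ij}|^2=\sum_{i,j}w_i^2(w_i-w_j)|a_{ij}|^2\le\sum_{i,j}w_i^2(\lambda_j-\lambda_i)|a_{ij}|^2 . \tag{6}
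$$

The last step holds term by term, because $w_i=\lambda_{k+1}-\lambda_i$ and $w_j\ge\lambda_{k+1}-\lambda_j$. ∎

### Step 2. Three sum rules

Take the vectors in $\mathbb R^n$

$$
a_{ij}=\int x\,u_iu_j\,dx,\qquad b_{ij}=\int u_j\nabla u_i\,dx .
$$

Clearly $a_{ij}=a_{ji}$, and integration by parts gives $b_{ij}=-b_{ji}$.

The function $\rho_i=|\hat u_i|^2$ is a probability density with $\int|\xi|^{2l}\rho_i=\lambda_i$. By Jensen's inequality, $\int|\xi|^{2t}\rho_i\le\lambda_i^{t/l}$ for $0\le t\le l$. Parseval's identity in the basis $(u_j)$ gives the first two rules:

$$
\sum_j a_{ij}\cdot b_{ij}=\int u_i\,x\cdot\nabla u_i\,dx=-\frac n2, \tag{7}
$$

$$
\sum_j|b_{ij}|^2=\int|\nabla u_i|^2dx=\int|\xi|^2\rho_i\,d\xi\le\lambda_i^{1/l}. \tag{8}
$$

For the third, recall that the Fourier transform turns multiplication by $x$ into $\sqrt{-1}\,\nabla_\xi$, and that $\Delta|\xi|^{2l}=2c\,|\xi|^{2l-2}$. So for $u\in C_c^\infty(\Omega)$,

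$$
\begin{aligned}
\sum_{p=1}^n q(x_pu,x_pu)-q(u,|x|^2u)
&=\int|\xi|^{2l}\Big(|\nabla\hat u|^2+\operatorname{Re}\big(\hat u\,\overline{\Delta\hat u}\big)\Big)\\
&=\frac12\int|\xi|^{2l}\,\Delta|\hat u|^2
=c\int|\xi|^{2l-2}|\hat u|^2 .
\end{aligned}
$$

The integration by parts is valid because $\hat u$ is a Schwartz function and $|\xi|^{2l}$ is $C^2$. The first and last expressions are continuous on $V$, so they agree for all $u\in V$. Taking $u=u_i$ and using (2), we obtain

$$
\sum_j(\lambda_j-\lambda_i)|a_{ij}|^2=c\int|\xi|^{2l-2}\rho_i\,d\xi\le c\,\lambda_i^{(l-1)/l}. \tag{9}
$$

The summability hypothesis of the Lemma holds because $x_pu_i\in V$ and $\nabla u_i\in L^2$. Inserting (7), (8) and (9) into (3) gives

$$
\frac{n^2}{4}\Big(\sum_i w_i^2\Big)^2\le c\,\Big(\sum_i w_i^2\lambda_i^{(l-1)/l}\Big)\Big(\sum_i w_i\lambda_i^{1/l}\Big).
$$

This is Theorem 1. ∎

## 3. Comparison with the earlier proofs

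All three proofs have the same three tasks.

| Task | [JLWX] | [IM] | This paper |
|---|---|---|---|
| Abstract inequality | Projected trial functions, Rayleigh–Ritz, a second projection, a parameter $\delta$, absorption of the remainder sums, optimization in $\delta$ | The same scheme for abstract operators, ending in a discriminant argument | Identity (4) twice and Cauchy–Schwarz once |
| The constant $l(n+2l-2)$ | Product formulas for $\Delta^l(xu)$ and $\Delta^{l-1}(xu)$, and two evaluations of one integral | Commutator formulas quoted from Hook | The Laplacian of $\lvert\xi\rvert^{2l}$ |
| The bounds $\lambda_i^{1/l}$ and $\lambda_i^{(l-1)/l}$ | Induction with even and odd cases (their Lemma 2.1) | A moment theorem quoted from Hook | Jensen's inequality |

The abstract theorem of [IM] allows more general weights than we need. Specializing their proof to the weights of Theorem 1 still leaves the projections, the parameter and the absorption of remainder sums.

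## 4. Two further uses of the Lemma

### 4.1. Riemannian manifolds

The Lemma uses nothing about $\mathbb R^n$, and it also yields [JLWX, Theorem 2.1]. Let $u_j$, $\lambda_j$ and $q$ now belong to the Dirichlet problem for $(-\Delta)^l$, $l\in\mathbb N$, on a compact Riemannian manifold $M$ with possibly empty boundary. For $h\in C^{l+2}(M)$ put

$$
Tu=\langle\nabla h,\nabla u\rangle+\tfrac12u\,\Delta h,\qquad
P=\sum_i w_i^2\big(q(hu_i,hu_i)-\lambda_i\|hu_i\|^2\big).
$$

Take $a_{ij}=\int_M hu_iu_j$ and $b_{ij}=\int_M u_jTu_i$. Then $b_{ij}+b_{ji}=\int_M\operatorname{div}(u_iu_j\nabla h)=0$. By (2), the first factor on the right of (3) is $P$. Hence, for every $\delta>0$,

$$
-2\sum_i w_i^2\int_M hu_i\,Tu_i\le 2\Big(P\sum_i w_i\|Tu_i\|^2\Big)^{1/2}\le\delta P+\frac1\delta\sum_i w_i\|Tu_i\|^2 .
$$

This is [JLWX, (2.3)].

Suppose next that the functions $f_i=((-\Delta)^l-\lambda_i)(hu_i)$ lie in $L^2$, as is implicit in [JLWX, (2.2)]. Then $\langle f_i,u_j\rangle=(\lambda_j-\lambda_i)a_{ij}$. Choosing $b_{ij}=(\lambda_j-\lambda_i)a_{ij}$ in (3) gives $P^2\le P\sum_i w_i\|f_i\|^2$. Since $P\ge0$, we get $P\le\sum_i w_i\|f_i\|^2$, which is their (2.2). Their (2.4) is the combination of these two inequalities.

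### 4.2. Proof of Theorem 2

Return to the setting of Section 2 and keep the same $a_{ij}$. For $0\le s\le l-1$, replace $\nabla$ by the Fourier multiplier $T_s$ with symbol $\sqrt{-1}\,\xi|\xi|^s$. It maps $V$ continuously into $L^2(\mathbb R^n;\mathbb R^n)$. By Plancherel's theorem, $b_{ij}=\int u_jT_su_i$ is antisymmetric.

For $u\in C_c^\infty(\Omega)$ we have

$$
\int xu\cdot T_su\,dx=\frac12\int|\xi|^s\,\xi\cdot\nabla|\hat u|^2\,d\xi=-\frac{n+s}{2}\int|\xi|^s|\hat u|^2\,d\xi .
$$

By continuity, the first and last expressions agree on $V$. Since $xu_i$ vanishes outside $\Omega$, Parseval's identity in $L^2(\Omega)$ gives

$$
\sum_j a_{ij}\cdot b_{ij}=-\frac{n+s}2\int|\xi|^s\rho_i,\qquad
\sum_j|b_{ij}|^2=\int_\Omega|T_su_i|^2\le\int|\xi|^{2s+2}\rho_i\le\lambda_i^{(s+1)/l}. \tag{10}
$$

We may assume that some $w_i$ is positive. The claimed inequality is homogeneous in the eigenvalues, so after dilating $\Omega$ we may also assume

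$$
\sum_i w_i\lambda_i=\sum_i w_i .
$$

By concavity we then have $\sum_i w_i\lambda_i^{(s+1)/l}\le\sum_i w_i$. Put

$$
R=\frac{4c\sum_i w_i\lambda_i}{\sum_i w_i^2},\qquad
m_t=\frac{\sum_i w_i^2\int|\xi|^t\rho_i}{\sum_i w_i^2}>0 .
$$

The $m_t$ are the moments of a probability measure. Inserting (10) and the equality in (9) into (3), we obtain

$$
(n+s)^2m_s^2\le R\,m_{2l-2}\qquad(0\le s\le l-1). \tag{11}
$$

Next, $m_{2l}\le1$. Indeed, $w_i=(\lambda_{k+1}-1)-(\lambda_i-1)$ and $\sum_i w_i(\lambda_i-1)=0$, so

$$
\sum_i w_i^2(\lambda_i-1)=-\sum_i w_i(\lambda_i-1)^2\le0 .
$$

Since $2l-2=\frac{2}{l+1}(l-1)+\frac{l-1}{l+1}\,2l$, Hölder's inequality now gives

$$
m_{2l-2}^{\,l+1}\le m_{l-1}^2\,m_{2l}^{\,l-1}\le m_{l-1}^2 .
$$

The cases $s=0$ and $s=l-1$ of (11) therefore yield

$$
n^2\le R\,m_{2l-2},\qquad (n+l-1)^2\,m_{2l-2}^{\,l}\le R .
$$

Eliminating $m_{2l-2}$ gives $n^{2l}(n+l-1)^2\le R^{\,l+1}$, that is,

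$$
R\ge n^2\left(\frac{n+l-1}{n}\right)^{2/(l+1)} .
$$

By the definition of $R$, this is Theorem 2. ∎
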